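\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\Gex}{\mathcal G_{ex}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\biex}{\operatorname{biex}}

\begin{document}
\title{Cliques in $H$-free subgraphs of dense graphs:\\
the order of the minimum degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Let $H$ be an edge critical graph with chromatic number $r+1$ and let
$2\le m\le r$. Alon and Shikhelman showed that for some $\epsilon>0$, in
every large $n$-vertex graph of minimum degree at least $(1-\epsilon)n$,
the $H$-free subgraphs with the most copies of $K_m$ are $r$-colorable.
Their proof requires $\epsilon=O(1/(mr^2))$. We show that
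$\epsilon=1/(500r)$ suffices for all $m$. For every $H$ and $m$ this is
best possible up to an absolute constant factor.

Under the same degree condition we determine, for an arbitrary $H$ of
chromatic number $r+1$, the order of the number of edges that must be
deleted to make these subgraphs $r$-colorable. We also characterize the
$r$-colorable graphs that can replace $K_m$ in the theorem of Alon and
Shikhelman. They include all blow-ups of $K_m$.
\end{abstract}

\section{Introduction}

Among the $K_{r+1}$-free graphs on $n$ vertices, the balanced complete
$r$-partite graph has the most edges (Tur\'an \cite{T}) and the most copies
of $K_m$ for each $m\le r$ (Zykov \cite{Z}). A graph is \emph{edge
critical} if its chromatic number drops when a suitable edge is deleted.
For large $n$ both theorems remain true when $K_{r+1}$ is replaced by any
edge critical graph of chromatic number $r+1$, by results of Simonovits
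\cite{S} and of Ma and Qiu \cite{MQ}.

A question of Erd\H{o}s \cite{E83} led to the study of the same problems
inside a host graph $G$ that is not complete. In \cite{BSTT} and
\cite{BKS} it is shown that a large minimum degree $\delta(G)$ forces the
largest triangle-free and bipartite subgraphs of $G$ to have equal size.
This is extended to all edge critical graphs in \cite{AShS}. For $K_{r+1}$
with $r\ge3$, Qian, Xie and Ge \cite{QXG} proved that the threshold is
$(1-\epsilon)n$ for some $\epsilon$ between $\frac{3}{4(r-1)(3r-1)}$ and
$\frac{3}{3r+2}$.

Write $\N(F,T)$ for the number of copies of a graph $T$ in a graph $F$.
Given a host $G$, let $\Gex(T,H)$ consist of those $H$-free spanning
subgraphs $F$ of $G$ for which $\N(F,T)$ is largest. Our starting point is
the following result of Alon and Shikhelman.

\begin{theorem}[\cite{ASh}]\label{thm:AS}
For $2\le m\le r$ there is $\epsilon=\epsilon(r,m)>0$ with the following
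property. If $H$ is edge critical, $\chi(H)=r+1$, and $G$ has $n>n_0(H)$
vertices and $\delta(G)\ge(1-\epsilon)n$, then all members of
$\Gex(K_m,H)$ are $r$-colorable.
\end{theorem}

The argument in \cite{ASh} needs $\epsilon=O(1/(mr^2))$, and the problem of
finding the best possible degree condition is raised there. Our main result
solves this problem up to an absolute constant factor in $\epsilon$, in the
whole range of the parameters.

\begin{theorem}\label{thm:main}
Let $2\le m\le r$ and let $H$ be edge critical with $\chi(H)=r+1$. If $G$
has $n>n_0(H)$ vertices and
$$\delta(G)\ge\Big(1-\frac1{500r}\Big)n,$$
then all members of $\Gex(K_m,H)$ are $r$-colorable. For $H=K_{r+1}$ the
assumption $n>n_0(H)$ is not needed.
\end{theorem}

For no $H$ and $m$ can $\frac1{500r}$ be replaced by a number larger than
$\frac1{r-1}$. Indeed, let $G$ be a balanced complete $(r-1)$-partite graph
with an odd cycle of length greater than $v(H)=|V(H)|$ added inside one
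part. Any $v(H)$ vertices span an $r$-colorable graph, so $G$ is $H$-free
and itself belongs to $\Gex(K_m,H)$, while $\chi(G)=r+1$.

Let $K_m(t)$ be the complete $m$-partite graph with parts of size $t$. In
\cite{ASh} the analogue of Theorem \ref{thm:AS} for $K_m(t)$ is proved when
$r=m$, and the cases of larger $r$ and of other counted graphs are left
open. Following \cite{Ge,GH}, call $T$ \emph{weakly
$K_{r+1}$-Tur\'an-stable} if every $K_{r+1}$-free graph on $n$ vertices
whose number of copies of $T$ is within $o(n^{v(T)})$ of the maximum
differs in $o(n^2)$ pairs from some complete $r$-partite graph. Gerbner
\cite{Ge} showed that this property yields exact results in the host $K_n$.
For dense hosts it turns out to be both necessary and sufficient.

\begin{theorem}\label{thm:T}
For a graph $T$ with $2\le\chi(T)\le r$ the following are equivalent.
\begin{enumerate}
\item $T$ is weakly $K_{r+1}$-Tur\'an-stable.
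\item There is $\epsilon=\epsilon(r,T)>0$ such that for every edge critical
$H$ with $\chi(H)=r+1$ and every $G$ with $n>n_0(T,H)$ vertices and
$\delta(G)\ge(1-\epsilon)n$, all members of $\Gex(T,H)$ are $r$-colorable.
\item Statement 2 holds for the single graph $H=K_{r+1}$.
\end{enumerate}
\end{theorem}

Statement 1 holds for every complete multipartite $T$ with at most $r$
parts \cite{GH}, and for every $T$ when $r\ge168e(T)$ \cite{WKZ}. In
particular, Theorem \ref{thm:T} covers $K_m(t)$ for all $t$ and all
$r\ge m$.

Now let $H$ be any graph with $\chi(H)=r+1$. Its \emph{decomposition
family} consists of the subgraphs induced by two color classes in proper
$(r+1)$-colorings of $H$. As in \cite{Al}, let $\biex(n,H)$ be the maximum
number of edges in an $n$-vertex graph containing no member of this family.
Then $\biex(n,H)=O(n^{2-1/v(H)})$ by \cite{KST}. If $H$ is edge critical
then some member has exactly one edge, so $\biex(n,H)=0$ for $n\ge v(H)$.
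Let $d_r(F)$ be the least number of edges whose deletion makes $F$
$r$-colorable.

\begin{theorem}\label{thm:H}
Let $\chi(H)=r+1\ge3$ and let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item If $2\le m\le r$ and $\delta(G)\ge(1-\frac1{500r})n$, then
$d_r(F)=\Theta(\biex(n,H))$ for every $F\in\Gex(K_m,H)$.
\item If $T$ satisfies the equivalent conditions of Theorem \ref{thm:T},
there is $\epsilon=\epsilon(r,T)>0$ such that $\delta(G)\ge(1-\epsilon)n$
implies $d_r(F)=O(\biex(n,H))$ for every $F\in\Gex(T,H)$.
\end{enumerate}
\end{theorem}

For $T=K_m$ and $T=K_r(t)$ the bound $o(n^2)$ is proved in \cite{ASh}, and a
bound of the form $O(n^{2-\mu(H)})$ is predicted there. Theorem \ref{thm:H}
confirms this. The role of $\biex(n,H)$ for cliques in the host $K_n$ was
found by Ma and Qiu \cite{MQ}.

When $m$ is comparable to $r$, the host in Theorem \ref{thm:main} may
contain only an $e^{-\Omega(r)}$ fraction of the $m$-cliques of $K_n$, so a
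comparison with the Tur\'an graph is too coarse. We show instead that
allowing the non-edges of $G$ at a set $W$ of vertices raises the optimum
by a factor that is controlled by $|W|$ (Lemma \ref{lem:local}). This lets
us symmetrize one or two color classes at a time as if the host were
complete. The symmetrizations go back to Zykov \cite{Z} and Erd\H{o}s
\cite{E70}, and F\"uredi \cite{Fu} used the latter to prove stability. We
also use the scheme of deleting and returning vertices from
\cite{BSTT,AShS,ASh}.

Section 2 reduces the problem to finding a certain partition of almost
extremal subgraphs. This partition is found for cliques in Section 3 and
for other graphs in Section 4. Theorem \ref{thm:H} is proved in Section 5,
and Section 6 lists some remaining questions.

\section{Preliminary results}

Asymptotic notation refers to sequences of graphs whose order $n$ tends to
infinity while $r,T,H$ and $\epsilon$ stay fixed. Error terms are uniform
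over the vertices, and inequalities are asserted for large $n$. Every
vertex counts as one of its own non-neighbors. We need three known results.

\begin{theorem}[Removal lemma, see \cite{CF}]\label{thm:removal}
For fixed $k$, a graph with $o(n^k)$ copies of $K_k$ becomes $K_k$-free
after the deletion of $o(n^2)$ suitable edges.
\end{theorem}

A \emph{transversal clique} of disjoint sets $U_1,\dots,U_k$ is a clique
consisting of one vertex from each set.

\begin{theorem}[Supersaturation \cite{ES}]\label{thm:super}
Fix $k$ and $q$. If $U_1,\dots,U_k$ have $\Omega(n^k)$ transversal cliques,
then there are $\Omega(n^{kq})$ copies of $K_k(q)$ whose $i$th class lies
in $U_i$ for all $i$. Hence a graph with $\Omega(n^k)$ copies of $K_k$ has
$\Omega(n^{kq})$ copies of $K_k(q)$.
\end{theorem}

In particular, if $\chi(H)=r+1$ then an $H$-free graph has $o(n^{r+1})$
copies of $K_{r+1}$.

\begin{theorem}[\cite{FR}]\label{thm:FR}
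If $J$ is $K_{q+1}$-free, then $\big(\N(J,K_i)/\binom qi\big)^{1/i}$ is
non-increasing in $i$ for $1\le i\le q$.
\end{theorem}

Comparing the terms $i=1,m-1,m$ we get, for every $K_r$-free graph $J$ and
$2\le m\le r$,
\begin{equation}\label{eq:FR}
\N(J,K_m)\le\frac{r-m}{m(r-1)}\,v(J)\,\N(J,K_{m-1}),
\end{equation}
where the case $m=r$ is trivial.

The next lemma is a special case of a result of Wanless and Wood \cite{WW}.
We include the short counting proof.

\begin{lemma}\label{lem:trans}
Let $g$ be a positive integer and let $U_1,\dots,U_k$ be disjoint vertex
sets of size at least $4g$. If each of their vertices has at most $g$
non-neighbors in the union of the other sets, then there are at least
$(2g)^k$ transversal cliques.
\end{lemma}

\begin{proof}
We may assume $|U_i|=4g$. Let $Z(I)$ count the transversal cliques of
$(U_i)_{i\in I}$, with $Z(\emptyset)=1$. We show by induction on $|I|$ that
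$Z(I\cup\{i\})\ge2gZ(I)$ for $i\notin I$. There are $4gZ(I)$ ways to add a
vertex of $U_i$ to a clique counted by $Z(I)$. At most $4g^2$ non-edges
join $U_i$ to the other sets, and a non-edge to $U_j$, $j\in I$, spoils at
most $Z(I\setminus\{j\})\le Z(I)/(2g)$ of the choices. At least $2gZ(I)$
choices remain.
\end{proof}

Call a partition $V_1,\dots,V_k$ of the vertices of a graph \emph{good} if,
for some integer $g=\Omega(n)$, all parts have size at least $6g$ and every
vertex has at most $g$ non-neighbors outside its own part. In that case,
for any $x,y\in V_1$, Lemma \ref{lem:trans} applies to the sets
\begin{equation}\label{eq:sets}
V_1,\quad V_2\cap N(x)\cap N(y),\quad\dots,\quad V_k\cap N(x)\cap N(y)
\end{equation}
and to every subfamily of them.

For the rest of this section fix a graph $T$ with $h$ vertices, maximum
degree $\Delta$ and $2\le\chi(T)\le r$, and fix $\epsilon>0$ such that
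$$\kappa:=\Delta\epsilon\le\frac1{99}.\qquad\text{Put }\beta:=1.1\kappa,
\text{ so that }\ \frac{\kappa}{1-\kappa}<0.92\beta .$$
Call $G$ \emph{dense} if $\delta(G)\ge(1-\epsilon-o(1))n$. Write
$\N(F)=\N(F,T)$, and let $\ex(G)$ be the maximum of $\N(F)$ over the
$K_{r+1}$-free subgraphs $F$ of $G$. Embedding $T$ greedily and then taking
a random $r$-partition shows that $\ex(G)=\Omega(n^h)$ for dense $G$. By
Theorem \ref{thm:removal} we therefore have, for dense $G$,
\begin{equation}\label{eq:removal}
\N(F)\le(1+o(1))\ex(G)\quad\text{whenever $F\subseteq G$ has $o(n^{r+1})$
copies of $K_{r+1}$.}
\end{equation}

Define the \emph{weight} $w(v)=w_F(v)$ of a vertex of $F$ by the rule that
$v$ lies in exactly $\frac hn w(v)\N(F)$ copies of $T$. The average weight
is $1$. A spanning subgraph $F$ of a dense graph $G$ is \emph{almost
extremal} if $\N(F)\ge(1-o(1))\ex(G)$ and every neighborhood in $F$ spans
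$o(n^r)$ copies of $K_r$. It is \emph{balanced} if, in addition, all weights
are at least $1-\beta$.

\begin{lemma}\label{lem:vertex}
Let $G$ be dense.
\begin{enumerate}
\item In an almost extremal subgraph of $G$ all weights are at most
$\frac1{1-\kappa}+o(1)$, and hence at most $1+0.92\beta$.
\item For every vertex $u$,
$$1+\frac hn(1-0.93\beta)\le\frac{\ex(G)}{\ex(G-u)}\le1+\frac hn(1+0.93\beta).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a vertex $v$ of a copy of $T$ can be \emph{moved} to $u$ if $u$ is
outside the copy and is adjacent in $G$ to all neighbors of $v$ in the
copy. There are always at least $(1-\kappa-o(1))n$ such vertices $u$.

Let $F$ be almost extremal and let $v$ be a vertex. Fix $0<\alpha<1$ and
put each vertex in a set $W$ independently with probability $\alpha$.
Delete from $F$ the edges meeting $W$, and join each $u\in W$ to
$(N_F(v)\cap N_G(u))\setminus W$. The result is a subgraph of $G$ with
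$o(n^{r+1})$ copies of $K_{r+1}$. It contains the copies of $T$ in $F$ that
avoid $W$. It also contains every copy obtained from a copy in $F$ by
moving $v$ to a vertex $u$, provided $u$ is the only vertex of the new copy
in $W$. All these copies are distinct. Taking expectations and using
(\ref{eq:removal}),
$$(1-\alpha)^h+h\alpha(1-\alpha)^{h-1}(1-\kappa)w(v)\le1+o(1).$$
As $\alpha$ is arbitrarily small, part 1 follows.

The upper bound in part 2 follows from part 1 by deleting $u$ from a graph
attaining $\ex(G)$. For the lower bound let $P$ attain $\ex(G-u)$, and
consider the $h\N(P)$ pairs consisting of a copy of $T$ in $P$ and a vertex
$v$ of this copy. If $v$ cannot be moved to $u$, then $v$ is adjacent in
the copy to one of the at most $(\epsilon+o(1))n$ non-neighbors of $u$. By
part 1, applied to $P$, the number of such pairs is at most
$$(1+o(1))\,\epsilon n\cdot\frac{h\N(P)}{n(1-\kappa)}\cdot\Delta
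\le0.93\beta h\N(P).$$
So some vertex $v$ can be moved to $u$ in at least
$\frac hn(1-0.93\beta)\N(P)$ copies. Joining $u$ to $N_P(v)\cap N_G(u)$
adds at least that many copies to $P$ and creates no $K_{r+1}$.
\end{proof}

The next lemma compares an almost extremal subgraph with graphs that need
not be subgraphs of the host.

\begin{lemma}\label{lem:local}
Let $F$ be an almost extremal subgraph of a dense graph $G$. Let $W$ be a
set of $\Omega(n)$ vertices with $\sigma:=h|W|/n\le2$. If $F'$ is any graph
on $V(G)$ with $F'-W=F-W$ and with $o(n^{r+1})$ copies of $K_{r+1}$, then
$$\N(F')\le(1+2\beta\sigma)\N(F).$$
\end{lemma}

\begin{proof}
Take the vertices $u\in W$ one at a time and add to the host all missing
edges at $u$. The hosts before and after such a step are dense, and they
coincide once $u$ is deleted. By Lemma \ref{lem:vertex}, part 2, the step
multiplies the value of $\ex$ by at most $1+1.86\beta h/n$. The final host
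contains $F'$, so (\ref{eq:removal}) gives
$\N(F')\le(1+o(1))e^{1.86\beta\sigma}\N(F)$. Since $\beta\sigma\le1/45$ we
have $e^{1.86\beta\sigma}\le1+1.96\beta\sigma$, and since
$\sigma=\Omega(1)$ the result follows.
\end{proof}

We can now state the reduction on which all three theorems rest.

\begin{lemma}\label{lem:reduction}
Suppose that every balanced subgraph of a dense graph has a good partition
into exactly $r$ parts. If $\chi(H)=r+1$, $\delta(G)\ge(1-0.99\epsilon)n$
and $F\in\Gex(T,H)$, then $d_r(F)=O(\biex(n,H))$. In particular, if $H$ is
edge critical and $n$ is large, then $F$ is $r$-colorable.
\end{lemma}

\begin{proof}
It suffices to prove this under the extra assumption $\N(F)\ge\ex(G)$.
Indeed, the assumption holds for $H=K_{r+1}$. The lemma in that case shows
that $\ex(G)$ is attained by an $r$-colorable graph, and so the assumption
holds for every $H$.

Put $b=\biex(n,H)$ and $q=v(H)$. It also suffices to prove
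$d_r(F)=O(\omega b)$ for an arbitrary integer function $\omega=o(n)$
tending to infinity, since a sequence of counterexamples to the lemma would
violate this bound for a sufficiently slowly growing $\omega$.

Start from $F_0=F$ and $G_0=G$. As long as $i<\lfloor n/100\rfloor$ and
some vertex has weight less than $1-0.96\beta$ in $F_i$, delete it from
$F_i$ and $G_i$ to get $F_{i+1}$ and $G_{i+1}$. All the graphs $G_i$ are
dense. By Lemma \ref{lem:vertex}, each step multiplies $\N(F_i)/\ex(G_i)$
by at least
$$\Big(1-\frac{h(1-0.96\beta)}{n-i}\Big)\Big(1+\frac{h(1-0.93\beta)}{n-i}\Big)
\ge1+\frac{\beta}{50n}.$$
If the process makes $\ell$ steps, then
\begin{equation}\label{eq:gain}
\N(F_\ell)\ge\Big(1+\frac{\beta\ell}{50n}\Big)\ex(G_\ell).
\end{equation}
As $F_\ell$ is $H$-free, (\ref{eq:removal}) gives $\ell=o(n)$. Thus all
weights in $F_\ell$ are at least $1-0.96\beta$.

We next find a set $X$ with $|X|\le\omega$ and $|X|n=O(\omega b)$ such that
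the neighborhood in $F_\ell$ of every vertex outside $X$ spans $o(n^r)$
copies of $K_r$. If $\chi(H-x)=r$ for some vertex $x$, then no neighborhood
contains $K_r(q)$, and $X=\emptyset$ works by Theorem \ref{thm:super}.
Otherwise a star contains no member of the decomposition family, so
$b\ge n-1$. No copy of $K_r(q)$ has $q$ common neighbors. Hence, by Theorem
\ref{thm:super}, for each fixed $\xi>0$ only boundedly many neighborhoods
span more than $\xi n^r$ copies of $K_r$. We may thus take for $X$ the
$\omega$ vertices whose neighborhoods span the most copies of $K_r$.

Deleting $X$ destroys $o(n^h)$ copies of $T$ and changes each weight by
$o(1)$. So $F_\ell-X$ is a balanced subgraph of the dense graph $G_\ell-X$,
and has a good partition $V_1,\dots,V_r$. For each edge $xy$ inside $V_1$,
Lemma \ref{lem:trans} and Theorem \ref{thm:super} give $\Omega(n^{rq})$
copies of $K_r(q)$ with classes in the sets (\ref{eq:sets}). By averaging,
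a single copy, with classes $A_i\subseteq V_i$, serves an $\Omega(1)$
fraction of the edges inside $V_1$. Let $J$ be the graph on $V(G)$ formed by
these edges. Suppose $J$ contains a member of the decomposition family.
Placing the isolated vertices of this member on unused vertices of $A_1$
and the other $r-1$ color classes in $A_2,\dots,A_r$, we get a copy of $H$
in $F$, which is impossible. Therefore $e(J)\le b$, and $V_1$ spans $O(b)$
edges. The same holds for the other parts.

It follows that $d_r(F_\ell)=O(b+|X|n)=O(\omega b)$, and so
$\N(F_\ell)\le\ex(G_\ell)+O(\omega bn^{h-2})$. Comparing with
(\ref{eq:gain}) gives $\ell n=O(\omega b)$. Finally,
$d_r(F)\le d_r(F_\ell)+\ell n=O(\omega b)$.
\end{proof}

\section{Counting cliques}

In this section $T=K_m$ with $2\le m\le r$, and $\epsilon=\frac1{495r}$.
Thus $0.99\epsilon=\frac1{500r}$ and
$$\beta=\frac{m-1}{r}\,\gamma<\gamma,\qquad\text{where }\gamma:=\frac1{450}.$$
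Let $F$ be a balanced subgraph of a dense graph. All its weights lie in
$[1-\beta,1+\beta]$. Our aim is a good partition of $F$ into $r$ parts.
Neighborhoods, edges and cliques refer to $F$, and from now on the host is
used only through Lemma \ref{lem:local}.

Let $M=\N(F)$ and let $Q$ be a uniformly random $m$-clique. For a set $A$ of
vertices put $\|A\|=r|A|/n$. For a vertex $v$ put
$$S_v=V(F)\setminus N(v),\qquad D_v=\|S_v\|,\qquad
s_v=\frac{m|S_v|}{n}=\frac mrD_v,\qquad j_v=|Q\cap S_v|.$$
The set $N(v)$ spans $\frac mnw(v)M$ cliques of size $m-1$. Since
$\Pr[u\in Q]=\frac mnw(u)$ for all $u$,
\begin{equation}\label{eq:mean}
\Pr[j_v\ge1]+\Pr[j_v\ge2]\le\mathbb E j_v\le(1+\beta)s_v.
\end{equation}

\begin{lemma}\label{lem:one}
For every vertex $v$ the following hold.
\begin{enumerate}
\item $D_v\ge0.99$ and $s_v\le1.01$. In particular $\beta D_v\le1.01\gamma$.
\item $\Pr[j_v\ge1]\ge(w(v)-2\beta)s_v\ge(1-3\beta)s_v$ and
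$\Pr[j_v\ge2]\le4\beta s_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete $o(n^2)$ edges to make $F[N(v)]$ free of $K_r$, and apply
(\ref{eq:FR}). This gives
$$\Pr[j_v=0]\le(1+\beta)\frac{r-m}{r-1}\Big(1-\frac{D_v}r\Big)+o(1).$$
Adding $\Pr[j_v\ge1]\le(1+\beta)mD_v/r$ we get
$$1\le(1+\beta)\Big(1+\frac{m-1}{r-1}(D_v-1)\Big)+o(1).$$
Hence $1-D_v\le\frac{r-1}{m-1}\beta+o(1)\le\gamma+o(1)$, and $D_v\ge0.99$.

Let $W\subseteq S_v$ have size $\Omega(n)$, with $\sigma=m|W|/n\le2$. Delete
the edges meeting $W$ and then join $W$ completely to $N(v)$. The new graph
has $o(n^{r+1})$ copies of $K_{r+1}$, so by Lemma \ref{lem:local}
\begin{equation}\label{eq:sym}
\Pr[Q\cap W=\emptyset]+\sigma w(v)\le1+2\beta\sigma .
\end{equation}
If $s_v>1.01$ we may take $\sigma=1.01-o(1)$. Then (\ref{eq:sym}) gives
$1.01(1-3\beta)\le1+o(1)$, which is false. This proves part 1. Part 2
follows from (\ref{eq:sym}) with $W=S_v$ and from (\ref{eq:mean}).
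\end{proof}

We next show that a vertex has nearly the same neighborhood as most of its
non-neighbors.

\begin{lemma}\label{lem:average}
For every vertex $v$ we have $e(S_v)\le0.023|S_v|^2$ and
$$\frac1{|S_v|}\sum_{u\in S_v}\|S_u\triangle S_v\|\le\frac18 .$$
\end{lemma}

\begin{proof}
Write $S=S_v$ and $s=s_v$. Let $\mathcal R$ be the family of
$(m-1)$-cliques in $N(v)$, so that $|S||\mathcal R|=sw(v)M$. Call a pair
$(u,R)\in S\times\mathcal R$ \emph{bad} if $R\not\subseteq N(u)$. The other
pairs correspond to the $m$-cliques with exactly one vertex in $S$. By
Lemma \ref{lem:one}, the number $Y$ of bad pairs satisfies
$$Y=\big(sw(v)-\Pr[j_v\ge1]+\Pr[j_v\ge2]\big)M\le6\beta sM .$$

Consider the pairs $(f,R)$ in which $f$ is an edge inside $S$ and
$R\in\mathcal R$. For at most $Y|S|$ of them $f\cup R$ is not a clique.
Each of the others yields, by dropping a vertex of $R$, exactly $m-1$
cliques of size $m$ with two vertices in $S$. Each such clique arises at
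most $n$ times. Thus
$$e(S)|\mathcal R|\le6\beta sM|S|+\frac n{m-1}\,4\beta sM
=(6\beta D_v+4\gamma)\frac nr\,sM ,$$
and so
$$e(S)\le\frac{10.06\gamma}{w(v)}\cdot\frac nr|S|\le10.1\gamma\frac nr|S|.$$
As $D_v\ge0.99$, this gives the first assertion. The set $S\setminus S_u$ is
the neighborhood of $u$ in $S$, so it also shows that the average of
$\|S_v\setminus S_u\|$ over $u\in S$ is at most $20.2\gamma$.

For $u\in S$ let $p_u=\Pr[j_u\ge1,\ j_v=0]$. A clique in this event has at
least $m-1$ subsets $R\in\mathcal R$ for which $(u,R)$ is bad, and each $R$
lies in at most $n$ cliques of size $m$. Hence
$$\frac1{|S|}\sum_{u\in S}p_u\le\frac{nY}{(m-1)|S|M}\le6\gamma\,\frac mr .$$
By Lemma \ref{lem:one} and (\ref{eq:mean}),
$(1-3\beta)s_u\le\Pr[j_u\ge1]\le(1+\beta)s_v+p_u$. Multiplying by $r/m$,
$$D_u-D_v\le3\beta D_u+\beta D_v+\frac rmp_u\le4.04\gamma+\frac rmp_u .$$
The average of $D_u-D_v$ over $u\in S$ is therefore at most $10.04\gamma$.
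Since $\|S_u\triangle S_v\|=2\|S_v\setminus S_u\|+D_u-D_v$, the average in
the lemma is at most $51\gamma<1/8$.
\end{proof}

Call two vertices $x,y$ \emph{similar} if $\|S_x\triangle S_y\|<0.3$.

\begin{lemma}\label{lem:classes}
Similarity is an equivalence relation, and its classes form a good
partition with at most $r$ parts.
\end{lemma}

\begin{proof}
Given $x,y$, let $a=\|S_x\cap S_y\|$ and $a'=\frac12\|S_x\triangle S_y\|$.
Then $a+a'=(D_x+D_y)/2\ge0.99$. Sum the inequality
$2a'\le\|S_u\triangle S_x\|+\|S_u\triangle S_y\|$ over $u\in S_x\cap S_y$.
By Lemma \ref{lem:average} we obtain $2aa'\le(D_x+D_y)/8$, that is,
$aa'\le(a+a')/8$. If both $a$ and $a'$ were at least $0.15$, we would have
$aa'\ge0.15(a+a')-0.15^2$, and so $a+a'\le0.9$, a contradiction.

Thus if $x,y$ are not similar then $a<0.15$, and
\begin{equation}\label{eq:far}
\|S_x\triangle S_y\|=D_x+D_y-2a>D_x\ge0.99 .
\end{equation}
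Together with the triangle inequality, this shows that similarity is
transitive. By (\ref{eq:far}) and Lemma \ref{lem:average}, at most
$|S_x|/(8D_x)=n/(8r)$ vertices of $S_x$ lie outside the class of $x$. In
particular this class has at least $(0.99-\frac18)\frac nr$ vertices. The
partition is therefore good, with $g=\lfloor n/(8r)\rfloor$. If it had more
than $r$ parts, Lemma \ref{lem:trans} would give $\Omega(n^{r+1})$ copies of
$K_{r+1}$, whereas $F$ has $o(n^{r+1})$.
\end{proof}

It remains to exclude fewer than $r$ classes. We do this by showing that
otherwise some class could be split in two with a large gain.

\begin{lemma}\label{lem:split}
There are exactly $r$ similarity classes.
\end{lemma}

\begin{proof}
We claim that for all similar $x,y$, possibly equal, the set
$N(x)\cap N(y)$ spans $\Omega(n^{r-1})$ copies of $K_{r-1}$. Otherwise,
passing to a subsequence, there are similar $x,y$ for which it spans
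$o(n^{r-1})$ copies. Assume $D_x\ge D_y$, and put $U=S_x\cup S_y$ and
$\sigma=m|U|/n$. Then $\|U\setminus S_x\|<0.15$, so $\sigma\le1.16$ and
$|S_x|\ge0.86|U|$. By Lemma \ref{lem:average},
$$e(U)\le e(S_x)+|U\setminus S_x||U|\le0.163|U|^2 .$$

Form $F'$ by replacing $F[U]$ with a balanced complete bipartite graph and
joining $U$ to all other vertices. Every $K_{r+1}$ in $F'$ has at least
$r-1$ vertices in $V(F)\setminus U=N(x)\cap N(y)$. Hence Lemma
\ref{lem:local} applies, and $\N(F')-M\le2\beta\sigma M$.

Let $Z_i$ be the number of $i$-cliques in $F-U$, with $Z_0=1$. The
$m$-cliques of $F$ with at most one vertex in $U$ survive in $F'$. Those
with at least three vertices in $U$ have two in $S_x$ or two in $S_y$, so
there are at most $8\beta\sigma M$ of them. The number with exactly two
vertices in $U$ is at most $e(U)Z_{m-2}$ in $F$, and equals
$\lfloor|U|^2/4\rfloor Z_{m-2}$ in $F'$. Therefore
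$\N(F')-M\ge\frac1{12}|U|^2Z_{m-2}-8\beta\sigma M$, which gives
\begin{equation}\label{eq:Z}
|U|^2Z_{m-2}\le120\beta\sigma M .
\end{equation}

By Lemma \ref{lem:one}, the number of $m$-cliques of $F$ with one or two
vertices in $U$ is at least
$$(1-3\beta)s_xM-8\beta\sigma M\ge0.8\sigma M .$$
On the other hand $Z_{m-1}\le\frac n{m-1}Z_{m-2}$, so by (\ref{eq:Z}) the
same number is at most
$$|U|Z_{m-1}+e(U)Z_{m-2}
\le\Big(\frac{r}{(m-1)\|U\|}+\frac16\Big)|U|^2Z_{m-2}
\le120\Big(\frac\gamma{0.99}+\frac\beta6\Big)\sigma M<0.4\sigma M .$$
This contradiction proves the claim.

By the claim, every neighbor of a vertex $x$ in the class of $x$ lies in
$\Omega(n^{r-1})$ copies of $K_r$ inside $N(x)$. As $N(x)$ spans $o(n^r)$
such copies, every vertex has $o(n)$ neighbors in its own class. Now fix
$x$ and use the claim with $y=x$. Of the $\Omega(n^{r-1})$ copies of
$K_{r-1}$ in $N(x)$, only $o(n^{r-1})$ meet the class of $x$ or have two
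vertices in one class. So there are at least $r-1$ classes besides that of
$x$. Lemma \ref{lem:classes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:classes} and \ref{lem:split} verify the hypothesis of Lemma
\ref{lem:reduction}, which gives the theorem for $n>n_0(H)$.

Let now $H=K_{r+1}$, let $n$ be arbitrary and let $F\in\Gex(K_m,H)$. Form
the blow-ups $G(t)$ and $F(t)$, in which each vertex is replaced by $t$
independent copies. Then $G(t)$ satisfies the degree condition, and $F(t)$
is $K_{r+1}$-free and has $t^m\N(F)$ copies of $K_m$. Given any
$K_{r+1}$-free $F'\subseteq G(t)$, choose one copy of each vertex uniformly
and independently. This yields a $K_{r+1}$-free subgraph of $G$ with
$\N(F')/t^m$ copies of $K_m$ in expectation, so $\N(F')\le t^m\N(F)$. Thus
$F(t)$ is extremal in $G(t)$. For large $t$ it is $r$-colorable, and hence
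so is $F$.
\end{proof}

\section{Counting blow-ups and other graphs}

Let $T$ have $h$ vertices and $2\le\chi(T)\le r$, and put
$$p(x_1,\dots,x_r)=\frac1{|\mathrm{Aut}(T)|}\sum_c\prod_{y\in V(T)}x_{c(y)},$$
where $c$ ranges over the proper colorings of $T$ by $\{1,\dots,r\}$. The
complete $r$-partite graph with parts of sizes $x_in$ has $(p(x)+o(1))n^h$
copies of $T$, and a vertex of its $i$th part lies in
$(\partial_ip(x)+o(1))n^{h-1}$ of them. If all $x_i$ are bounded away from
zero, then every edge lies in $\Omega(n^{h-2})$ copies. Let $p^*>0$ be the
maximum of $p$ on the simplex $\{x\ge0:\sum x_i=1\}$. A form of the
following simple fact appears in \cite{GH}.

\begin{lemma}\label{lem:poly}
There is $a=a(r,T)>0$ such that every point $x$ of the simplex with
$p(x)=p^*$ satisfies $x_i\ge2a$ and $\partial_ip(x)=hp^*$ for all $i$.
\end{lemma}

\begin{proof}
Suppose $p(x)=p^*$ and $x_r=0$. Choose a coloring $c$ with a positive term
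and an edge $yz$ of $T$, say with $c(z)=1$. Move half of $x_1$ to the
coordinate $r$. At the new point, the colorings in which no edge receives
the colors $1$ and $r$ contribute exactly $p(x)$. The coloring obtained
from $c$ by giving $y$ the color $r$ adds a further positive term, a
contradiction. Thus all maximizers are interior points. The lemma follows
by compactness, Lagrange multipliers and Euler's identity
$\sum x_i\partial_ip=hp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Assume statement 1. To deduce statement 2 we verify the hypothesis of Lemma
\ref{lem:reduction} for a sufficiently small $\epsilon=\epsilon(r,T)$. Write
$o_\epsilon(n^k)$ for a quantity whose ratio to $n^k$ is arbitrarily small
when $\epsilon$ is small enough and $n$ is large.

Let $F$ be a balanced subgraph of a dense graph $G$. As $G$ misses
$O(\epsilon n^2)$ edges, $\N(F)\ge\ex(K_n)-o_\epsilon(n^h)$. By Theorem
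\ref{thm:removal} and statement 1, $F$ differs in $o_\epsilon(n^2)$ pairs
from a complete $r$-partite graph $K$ with parts $W_1,\dots,W_r$. The point
$x=(|W_i|/n)_i$ satisfies $p(x)\ge p^*-o_\epsilon(1)$, so it is within
$o_\epsilon(1)$ of a maximizer. By Lemma \ref{lem:poly}, $x_i\ge a$ and
$\partial_ip(x)=hp^*+o_\epsilon(1)$ for all $i$.

Let $v$ be any vertex. Since $N_F(v)$ spans $o(n^r)$ copies of $K_r$ in
$F$, we have $\prod_i|N_F(v)\cap W_i|=o_\epsilon(n^r)$. Hence
$|N_F(v)\cap W_{i(v)}|=o_\epsilon(n)$ for some index $i(v)$. Let $K^v$ be
the complete $r$-partite graph obtained from $K$ by placing $v$ in
$W_{i(v)}$. In $F$ the vertex $v$ lies in at least
$$(1-\beta)\frac hn\N(F)\ge hp^*n^{h-1}-o_\epsilon(n^{h-1})$$
copies of $T$, and all but $o_\epsilon(n^{h-1})$ of them are contained in
$K^v$. In $K^v$ it lies in $hp^*n^{h-1}+o_\epsilon(n^{h-1})$ copies. So only
$o_\epsilon(n^{h-1})$ copies through $v$ in $K^v$ are missing from $F$. Each
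edge of $K^v$ lies in $\Omega(n^{h-2})$ copies, with a constant independent
of $\epsilon$. It follows that in $F$ the vertex $v$ has $o_\epsilon(n)$
non-neighbors outside $W_{i(v)}$.

Put $V_i=\{v:i(v)=i\}$. A vertex $v\notin W_{i(v)}$ lies in at least $an/2$
pairs on which $F$ and $K$ differ, so there are $o_\epsilon(n)$ such
vertices. For small $\epsilon$ the partition $V_1,\dots,V_r$ is therefore
good, with $g=\lfloor an/7\rfloor$. This proves statement 2, which contains
statement 3.

Finally assume statement 3, with some $\epsilon<1$. Let $F$ be a
$K_{r+1}$-free graph on $n$ vertices with $\N(F)\ge\ex(K_n)-o(n^h)$. Obtain
$G\supseteq F$ from $K_n$ by deleting each non-edge of $F$ independently
with probability $\epsilon/2$. By Hoeffding's inequality and the union bound
there is an outcome in which $\delta(G)\ge(1-\epsilon)n$ and
\begin{equation}\label{eq:random}
e(K\setminus G)\ge\frac\epsilon2\,e(K\setminus F)-o(n^2)
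\end{equation}
for each of the at most $r^n$ complete $r$-partite graphs $K$ on $V(F)$. By
statement 3, one such $K$ satisfies
$$\N(K\cap G)=\ex(G)\ge\N(F)\ge\ex(K_n)-o(n^h).$$
Then $\N(K)\ge(p^*-o(1))n^h$, so all parts of $K$ have size at least $an$,
and every edge of $K$ lies in $\Omega(n^{h-2})$ copies of $T$. Also
$\N(K)-\N(K\cap G)=o(n^h)$. Hence $e(K\setminus G)=o(n^2)$, and by
(\ref{eq:random}) also $e(K\setminus F)=o(n^2)$. If $F$ had $\Omega(n^2)$
edges inside the parts of $K$, then $F\cup K$ would have $\Omega(n^{r+1})$
copies of $K_{r+1}$. Only $o(n^{r+1})$ of them use an edge of $K\setminus F$,
so $F$ would contain one. Thus $F$ and $K$ differ in $o(n^2)$ pairs, which
is statement 1.
\end{proof}

\section{Forbidding an arbitrary graph}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Both upper bounds follow from Lemma \ref{lem:reduction}, whose hypothesis
was verified in Sections 3 and 4. It remains to prove the lower bound in
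part 1. Take $T=K_m$ and $\epsilon$ as in Section 3, put $b=\biex(n,H)$, and
let $P$ be a $K_{r+1}$-free spanning subgraph attaining $\ex(G)$.

For every vertex $u$ we have $\ex(G-u)\ge(1-\frac mnw_P(u))\ex(G)$, so Lemma
\ref{lem:vertex}, part 2, gives $w_P(u)\ge1-\beta$. Thus $P$ is balanced.
By Section 3 it has a good partition $V_1,\dots,V_r$ with
$|V_i|\ge0.86n/r$. The parts are independent in $P$, since by Lemma
\ref{lem:trans} and (\ref{eq:sets}) an edge inside a part would lie in a
$K_{r+1}$. By the degree condition, $G[V_1]$ has $\Omega(n^2)$ edges.

Take a bipartite graph on $V(G)$ with at least $b/2$ edges that contains no
member of the decomposition family. Permute its vertices at random and keep
only the edges that lie in $G[V_1]$. Some outcome $J$ has $\Omega(b)$ edges.
The graph $P\cup J$ is $H$-free. Indeed, a copy of $H$ would be properly
colored by $V_2,\dots,V_r$ and the two sides of $J$ in $V_1$, and its part
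in $V_1$ would be a member of the decomposition family contained in $J$.

By Lemma \ref{lem:trans} and (\ref{eq:sets}), each edge of $J$ lies in
$\Omega(n^{m-2})$ copies of $K_m$ in $P\cup J$ that have no other vertex in
$V_1$. Every $F\in\Gex(K_m,H)$ therefore satisfies
$$\N(F)\ge\N(P\cup J)\ge\ex(G)+\Omega(bn^{m-2}).$$
An $r$-colorable subgraph of $F$ has at most $\ex(G)$ copies of $K_m$, and
deleting an edge destroys at most $n^{m-2}$ copies. Hence
$d_r(F)=\Omega(b)$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item Let $\epsilon^*(r,m)$ be the supremum of the values of $\epsilon$ for
which Theorem \ref{thm:AS} holds. We have shown that
$\frac1{500r}\le\epsilon^*(r,m)\le\frac1{r-1}$, but we have not determined
its exact value. The constant $500$ is not optimized, and for $m=2$,
$H=K_{r+1}$ and small $r$ the explicit bounds of \cite{BKS,QXG} are better.
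It would be interesting to know whether $r\epsilon^*(r,2)$ and
$r\epsilon^*(r,r)$ converge, and whether the limits agree.

\item The value of $\epsilon$ in Theorem \ref{thm:T} comes from a
compactness argument. We do not know the order of the best possible value
for $K_m(t)$ as a function of $m$, $t$ and $r$.

\item Our results concern counted graphs with $\chi(T)<\chi(H)$. They do not
address the question from \cite{ASh} about pentagons in triangle-free
subgraphs of dense graphs.
\end{itemize}

\end{document}
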